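\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,urlcolor=black,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition-and-remark}[theorem]{Definition and Remark}
\newtheorem{notation-and-remark}[theorem]{Notation and Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\qi}{\mathrm{i}}

\title[The Brown measure of $x+\qi y$: a short proof]{A short proof of the formula for the Brown measure of $x+\qi y$, with $y$ free Poisson}
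\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $x$ be a non-scalar selfadjoint element and let $y$ be a free Poisson element which is free from $x$. Lehner, Nica, Szpojankowski and Zhong determined the atoms and the density of the Brown measure of $x+\qi y$, and located its support, by means of a change of variable $h:\cD\to\cM$. We give a short proof of their theorem. The left inverse of the subordination function is viewed as a map of $\bR^3$, where it differs from the identity by a $1$-Lipschitz map. The equality case of this one estimate shows that it is a homeomorphism onto a closed half-space, and the Brown measure is read off from the boundary values of its inverse.

No regularity assumption on the distribution of $x$ is needed. As a complement, we prove the conjecture of the same authors that the boundary of $\cM$ has Brown measure zero under their assumption.
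\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Brown measure \cite{Brown} plays the role of an eigenvalue distribution for an element, normal or not, of a tracial $W^*$-probability space. Its first computations in free probability are those of \cite{HL,BL}. Many later examples were obtained either by hermitization and subordination (cf.~\cite{BSS,Zhong,BYZ}) or by solving a partial differential equation (cf.~\cite{DHK,HH}). For $x+\qi y$ with $x,y$ selfadjoint and free, Jarosz and Nowak \cite{JN} proposed a non-rigorous algorithm based on quaternions, and Hall and Ho \cite{HH} settled the case of a semicircular $y$.

The case of a free Poisson $y$ is the main result of Lehner, Nica, Szpojankowski and Zhong \cite[Theorem 1.11]{LNSZ}, and theirs is the only proof known to us. Here we give a much shorter one. We keep their definitions, but use none of their results. Our setting is as follows.

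\begin{itemize}
\item $(\cA,\varphi)$ is a $W^*$-probability space, with $\varphi$ a faithful trace.
\item $x,y\in\cA$ are selfadjoint and free, and every free cumulant of $y$ equals $p\in(0,\infty)$.
\item The distribution $\mu$ of $x$ is not a point mass. We write $G_\mu(\lambda)=\int(\lambda-u)^{-1}d\mu(u)$.
\item $a=x+\qi y$, and $\mu_a$ is the Brown measure of $a$.
\end{itemize}

\subsection{The function $H$, as a map of $\bR^3$.}

\begin{notation-and-remark}
Points of $\bR^3=\bC\times\bR$ are written $q=(\lambda,\delta)=(\alpha,\beta,\delta)$, where $\lambda=\alpha+\qi\beta$. We identify $\bC$ with $\bC\times\{0\}$, so that $\bR\subset\bC\subset\bR^3$ and $\qi=(0,1,0)$. The inversion $\iota(q)=q/|q|^2$ is an involution of $\bR^3\setminus\{0\}$, and expanding the square shows that
\begin{equation}\label{eq:inversion}
|\iota(q_1)-\iota(q_2)|=\frac{|q_1-q_2|}{|q_1|\,|q_2|}.
\end{equation}
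Put $T=T(q)=\int|q-u|^{-2}\,d\mu(u)\in(0,\infty]$. When $T<\infty$, define $g$, $S$ and $D$ by
\[
g(q)=\int\iota(q-u)\,d\mu(u)=(S,\beta T,\delta T),
\qquad
D=|g(q)-\qi|^2=S^2+(1-\beta T)^2+\delta^2T^2 .
\]
When moreover $D\neq0$, which is always so for $\delta>0$, put $\Phi(q)=p\,\iota(g(q)-\qi)$ and
\begin{equation}\label{eq:H}
H(q)=q-\Phi(q)=\Bigl(\alpha-\frac{pS}{D},\ \ \beta+\frac{p(1-\beta T)}{D},\ \ \delta\Bigl(1-\frac{pT}{D}\Bigr)\Bigr).
\end{equation}
This is the matrix-valued function $H$ of \cite{LNSZ}, once $q$ is identified with
\[
B(q)=\begin{bmatrix}\qi\delta&\lambda\\ \overline\lambda&\qi\delta\end{bmatrix}.
\]
\end{notation-and-remark}

\begin{proposition}\label{prop:monotone}
For every $\lambda\in\bC$, the function $\delta\mapsto (D/T)(\lambda,\delta)$ has positive derivative on $(0,\infty)$ and tends to $\infty$ as $\delta\to\infty$.
\end{proposition}

This is proved in Section~\ref{sec:monotone}. It allows us to make the following definition.

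\subsection{The reparametrization $h$.}

\begin{definition-and-remark}\label{def:h}
$1^o$ Let
\[
\cD=\Bigl\{\lambda\in\bC:\lim_{\delta\downarrow0}(D/T)(\lambda,\delta)<p\Bigr\}.
\]
For $\lambda\in\cD$ let $\delta_0(\lambda)>0$ be the solution of $(D/T)(\lambda,\delta)=p$, and for $\lambda\notin\cD$ let $\delta_0(\lambda)=0$. For $c>0$, the conditions $\delta_0(\lambda)<c$ and $\delta_0(\lambda)>c$ say that $(D/T)(\lambda,c)$ is greater, respectively smaller, than $p$. Both conditions are open, so $\delta_0$ is continuous and $\cD$ is open.

\smallskip\noindent
$2^o$ Let
\[
\cK=\{(\lambda,\delta):\delta\geq\delta_0(\lambda)\},\qquad \Lambda=\{q\in\cK:T(q)=\infty\}.
\]
Then $\cK$ is closed, $\Lambda\subset\bR\setminus\cD$, and
\begin{equation}\label{eq:key}
0<pT\leq D\quad\text{on }\cK\setminus\Lambda .
\end{equation}
For $\delta>0$ this is the definition of $\delta_0$, and for $\delta=0$ it follows by dominated convergence. Thus $\Phi$ is defined and nonzero on $\cK\setminus\Lambda$. On $\Lambda$ we set $\Phi(q)=0$ and $H(q)=q$.

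\smallskip\noindent
$3^o$ By \eqref{eq:H}, the last coordinate of $H$ is nonnegative on $\cK$ and vanishes exactly on the graph of $\delta_0$. We define
\[
h:\bC\to\bC,\quad h(\lambda)=H(\lambda,\delta_0(\lambda)),\qquad\text{and}\qquad\cM=h(\cD).
\]
For $\lambda\notin\cD\cup\Lambda$ we have $g(\lambda)=\overline{G_\mu(\lambda)}$, hence
\begin{equation}\label{eq:houtside}
h(\lambda)=\lambda-\frac{p}{\qi+G_\mu(\lambda)} .
\end{equation}
So $\cD$, $\cM$ and $h$, including the extension of $h$ to $\bC$, are those of \cite{LNSZ}.
\end{definition-and-remark}

\subsection{Properties of $h$, and the main theorem.}

\begin{proposition}\label{prop:homeo}
$1^o$ $H$ is a homeomorphism of $\cK$ onto $\bC\times[0,\infty)$, and $h$ is a homeomorphism of $\bC$.

\noindent
$2^o$ The open set $\cM$ lies in the upper half-plane, and $h:\cD\to\cM$ is real analytic with real analytic inverse.
\end{proposition}

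\begin{theorem}\label{thm:main}
In the setting above, the following hold.

$1^o$ If $\xi\notin\cl(\cD)$ is an atom of $\mu$, then $\mu(\{\xi\})>p$ and $h(\xi)=\xi$.

$2^o$ The atoms of $\mu$ outside $\cD$ form a finite set, namely $\Lambda$, and the support of $\mu_a$ is contained in $\cl(\cM)\cup\Lambda$.

$3^o$ If $\xi\notin\cl(\cD)$ is an atom of $\mu$, then $\mu_a(\{\xi\})=\mu(\{\xi\})-p$.

$4^o$ On $\cM$ the measure $\mu_a$ is absolutely continuous. With $\alpha+\qi\beta=h^{-1}(s+\qi t)$, its density is
\begin{equation}\label{eq:density}
f(s,t)=\frac1{2\pi}\left[\frac1t\left(\frac{\partial\alpha}{\partial s}+\frac{\partial\beta}{\partial t}\right)-\frac1t-\frac{\beta}{t^2}\right].
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Assumption 1.8]{LNSZ} it is also required that $\mu$ have no atom on $\bd(\cD)$ and that its continuous part be supported in $\cD$. Under the first requirement $3^o$ applies to every point of $\Lambda$, so Theorem~\ref{thm:main} contains the whole of \cite[Theorem 1.11]{LNSZ}. The second requirement is never needed.
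\end{remark}

The same tools describe what happens on the boundary of $\cM$. The next statement is not used in the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:boundary}
One has $\mu_a(\bd(\cM)\setminus\Lambda)=0$, and $\mu_a(\{\xi\})=\mu(\{\xi\})-p$ for all $\xi\in\Lambda$. Hence $\mu_a$ is the sum of $f\,1_{\cM}\,ds\,dt$ and of a point mass of weight $\mu(\{\xi\})-p$ at each $\xi$ with $\mu(\{\xi\})>p$.
\end{proposition}

In particular $\mu_a(\bd(\cM))=0$ when $\mu$ has no atom on $\bd(\cD)$, as conjectured in \cite[Remark 1.14]{LNSZ}. We do not address the other point left open in that remark, the strict positivity of $f$.

\subsection{Comments on the proof and on earlier work.}

\begin{itemize}
\item[--] The proof in \cite{LNSZ} treats the inside and the outside of $\cD$ separately. It uses a Nevanlinna representation, a subharmonicity argument and two $3\times3$ Jacobian determinants, and then continues the regularized Fuglede--Kadison determinant analytically across $\ee=0$. None of these steps occurs below. The estimate \eqref{eq:chain} holds on all of $\cK$, and the passage to $\ee=0$ needs only the continuity of $H^{-1}$.

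\item[--] Controlling a left inverse by the Cauchy--Schwarz inequality is an idea of Biane \cite{Biane}, developed in \cite{BB}, for scalar subordination. In \cite[Proposition 3.9]{LNSZ} it is applied to the holomorphic function \eqref{eq:houtside} on $\bC\setminus\cD$. What we add is its three-dimensional form, through \eqref{eq:inversion}, together with the equality case and the variance identity \eqref{eq:variance}.

\item[--] Proposition~\ref{prop:subord} is the starting point of \cite{LNSZ}, rewritten in vector notation; the matrices $B(q)$ are a form of the quaternions of \cite{JN}. The treatment of atoms in the injectivity proof, and the use of a residue to find their mass, also follow \cite{LNSZ}. The first two equations in \eqref{eq:system} appear in \cite[Section 1.2]{HH} for semicircular $y$, with $t$ as the variance.
\end{itemize}

\subsection{Organization of the paper.}
Section~\ref{sec:background} contains the free probability input. Section~\ref{sec:h} proves Propositions~\ref{prop:monotone} and~\ref{prop:homeo}. Section~\ref{sec:density} finds the density, and Section~\ref{sec:atoms} finds the atoms and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:boundary} proves Proposition~\ref{prop:boundary}.

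\section{Background}\label{sec:background}

\subsection{Brown measure}
For $z=s+\qi t\in\bC$ and $\ee>0$ put
\[
L(z,\ee)=\tfrac12\,\varphi\bigl(\log(|z-a|^2+\ee^2)\bigr).
\]
By \cite{Brown} (see also \cite[Chapter 11]{MS}), as $\ee\downarrow0$ this decreases to
\[
L_0(z)=\int\log|z-w|\,d\mu_a(w).
\]
Hence $L(\cdot,\ee)\to L_0$ in $L^1_{\rm loc}(\bC)$. The distributional gradient $\nabla L_0$ is a locally integrable function, and $\mu_a=\frac1{2\pi}\operatorname{div}\nabla L_0$.

\subsection{The matrix-valued $R$-transform}
Let $E:M_2(\cA)\to M_2(\bC)$ apply $\varphi$ to each entry. For selfadjoint $A\in M_2(\cA)$, the Cauchy transform $G_A(B)=E((B-A)^{-1})$ is holomorphic on $\{\Im B>0\}$, where it has negative definite imaginary part. For small $W\in M_2(\bC)$, the $R$-transform is $R_A(W)=\sum_{n\geq1}\kappa_n(AW,\dots,AW,A)$, with $\kappa_n$ the $M_2(\bC)$-valued free cumulants. We use two standard facts (\cite{Voiculescu}, \cite[Chapters 9 and 10]{MS}).
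\begin{enumerate}
\item[(a)] If $x,y$ are free, then $M_2(\bC[x])$ and $M_2(\bC[y])$ are free over $M_2(\bC)$. For $B_1,\dots,B_n\in M_2(\bC)$ one has $\kappa_n(yB_1,\dots,yB_n)=\kappa_n(y)B_1\cdots B_n$, where $\kappa_n(y)$ is the scalar free cumulant.
\item[(b)] If $X,Y$ are free over $M_2(\bC)$, then $R_{X+Y}=R_X+R_Y$. In terms of Cauchy transforms,
\[
G_{X+Y}(B)=G_X\bigl(B-R_Y(G_{X+Y}(B))\bigr)
\]
for all invertible $B$ with $\|B^{-1}\|$ small enough.
\end{enumerate}

\subsection{Subordination in vector form}
Below, $\nabla L$ is the gradient in the three variables $(s,t,\ee)$.

\begin{proposition}\label{prop:subord}
For each $Z=(z,\ee)$ with $\ee>0$ there is $q\in\cK\setminus\Lambda$ such that $H(q)=Z$ and $\nabla L(Z)=g(q)$.
\end{proposition}

\begin{proof}
Let $J=B(\qi)$, $X=xB(1)$ and $Y=yJ$. Then $J=J^*=J^{-1}$ and $X+Y=\left[\begin{smallmatrix}0&a\\a^*&0\end{smallmatrix}\right]$. By (a),
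\[
R_Y(W)=p\sum_{n\geq0}(JW)^nJ=p(J-W)^{-1}.
\]
By (b), the identity
\begin{equation}\label{eq:matrix}
G_{X+Y}(B)=G_X\bigl(B-p(J-G_{X+Y}(B))^{-1}\bigr)
\end{equation}
holds for $B=\left[\begin{smallmatrix}\zeta&z\\\overline z&\zeta\end{smallmatrix}\right]$ with $\Im\zeta$ large. Whenever $\Im\zeta>0$ we have $\Im(J-G_{X+Y}(B))>0$, so the argument of $G_X$ has positive imaginary part. Both sides are therefore holomorphic in $\Im\zeta>0$, and \eqref{eq:matrix} holds at $B=B(Z)$.

It remains to translate \eqref{eq:matrix}. The map $q\mapsto B(q)$ is real linear and $B(q)^{-1}=B(\iota(q))^*$. Hence $G_X(B(q))=B(g(q))^*$ for $\delta>0$. With $b=z-a$ we have
\[
(B(Z)-X-Y)^{-1}=\begin{bmatrix}-\qi\ee(bb^*+\ee^2)^{-1}&b(b^*b+\ee^2)^{-1}\\ b^*(bb^*+\ee^2)^{-1}&-\qi\ee(b^*b+\ee^2)^{-1}\end{bmatrix},
\]
while $(\partial_s+\qi\partial_t)L=\varphi(b(b^*b+\ee^2)^{-1})$ and $\partial_\ee L=\ee\varphi((b^*b+\ee^2)^{-1})>0$. As $\varphi$ is a trace, $G_{X+Y}(B(Z))=B(\nabla L(Z))^*$. So \eqref{eq:matrix} says that
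\[
\nabla L(Z)=g(q),\qquad\text{where } q:=Z+p\,\iota(\nabla L(Z)-\qi).
\]
This $q$ has $\delta>0$ and $H(q)=Z$. Since $\ee>0$, \eqref{eq:H} gives $pT<D$ at $q$, so $q\in\cK\setminus\Lambda$.
\end{proof}

\section{Properties of the functions $H$ and $h$}\label{sec:h}

\subsection{Proof of Proposition~\ref{prop:monotone}}\label{sec:monotone}
For $\delta>0$ and $c\in\bR$, writing $u-c=(\alpha-c)-(\alpha-u)$ gives
\[
\int\frac{(u-c)^2}{|q-u|^2}\,d\mu(u)=(\alpha-c)^2T-2(\alpha-c)S+1-(\beta^2+\delta^2)T .
\]
The minimum over $c$ is attained at $c=\alpha-S/T$ and equals $1-S^2/T-(\beta^2+\delta^2)T$. Therefore
\begin{equation}\label{eq:variance}
\frac DT=\frac1T+1-2\beta-V,\qquad V:=\min_{c\in\bR}\int\frac{(u-c)^2}{|q-u|^2}\,d\mu(u).
\end{equation}
As a function of $\delta$, $V$ is smooth and non-increasing, while $1/T$ has positive derivative and tends to $\infty$. \qed

\subsection{Three lemmas}

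\begin{lemma}\label{lem:Lambda}
$\Lambda$ is the set of atoms of $\mu$ outside $\cD$. Each of them has mass at least $p$, so $\Lambda$ is finite.
\end{lemma}

\begin{proof}
An atom outside $\cD$ clearly belongs to $\Lambda$. Conversely, let $\xi\in\Lambda$ and evaluate \eqref{eq:variance} at $(\xi,\delta)$, where $D/T>p$. As $\delta\downarrow0$ we have $T\to\infty$, and the minimizer $\xi-S/T$ tends to $\xi$ because $S^2\leq T$. By Fatou's lemma $\liminf V\geq\mu(\bR\setminus\{\xi\})$. Hence $p\leq\mu(\{\xi\})$.
\end{proof}

\begin{lemma}\label{lem:Lip}
$\Phi$ is $1$-Lipschitz on $\cK$.
\end{lemma}

\begin{proof}
Let $q_1,q_2\in\cK\setminus\Lambda$, and write $T_j=T(q_j)$, $D_j=D(q_j)$. Use \eqref{eq:inversion} twice, then the Cauchy--Schwarz inequality, then \eqref{eq:key}:
\begin{equation}\label{eq:chain}
\begin{aligned}
|\Phi(q_1)-\Phi(q_2)|=\frac{p\,|g(q_1)-g(q_2)|}{\sqrt{D_1D_2}}
&\leq\frac{p\,|q_1-q_2|}{\sqrt{D_1D_2}}\int\frac{d\mu(u)}{|q_1-u|\,|q_2-u|}\\
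&\leq|q_1-q_2|\sqrt{\frac{pT_1}{D_1}\cdot\frac{pT_2}{D_2}}\ \leq\ |q_1-q_2| .
\end{aligned}
\end{equation}
If $\xi\in\Lambda$, then $|\Phi(\xi,\delta)|^2=p^2/D\leq p/T\to0$ as $\delta\downarrow0$. So the bound extends to $\Lambda$.
\end{proof}

\begin{lemma}\label{lem:system}
Let $q\in\cK\setminus\Lambda$ satisfy $pT=D$, and put $r=|q|^2$. Then $H(q)=s+\qi t\in\bC$, where $s=\alpha-S/T$ and $t=1/T>0$. Moreover,
\begin{equation}\label{eq:system}
\begin{gathered}
\int\frac{d\mu(u)}{r-2\alpha u+u^2}=\frac1t,\qquad
\int\frac{u\,d\mu(u)}{r-2\alpha u+u^2}=\frac st,\\
2\beta t=r-2\alpha s+s^2+t^2-pt .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The values of $s$ and $t$ come from setting $D=pT$ in \eqref{eq:H}. Since $|q-u|^2=r-2\alpha u+u^2$, the two integrals are $T$ and $\alpha T-S$. The last equation is $|q-H(q)|^2=p^2/D=pt$, expanded.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:homeo}}

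$1^o$ The map $H$ is continuous on $\cK$ by Lemma~\ref{lem:Lip}. It is proper, because $\Phi(q)\to-p\qi$ as $q\to\infty$, so it is a closed map. Its image lies in $\bC\times[0,\infty)$ and, by Proposition~\ref{prop:subord}, contains $\bC\times(0,\infty)$. Hence it is onto $\bC\times[0,\infty)$.

For injectivity, suppose that $H(q_1)=H(q_2)$ with $q_1\neq q_2$. Then
\[
\Phi(q_1)-\Phi(q_2)=q_1-q_2,
\]
so the two points are not both in $\Lambda$. If $q_1=\xi\in\Lambda$ and $q_2\notin\Lambda$, then $\Phi(q_2)=q_2-\xi$. Since $\mu$ is not a point mass,
\[
\frac{p}{|q_2-\xi|^2}=\frac{D_2}{p}\geq T_2>\frac{\mu(\{\xi\})}{|q_2-\xi|^2},
\]
which contradicts Lemma~\ref{lem:Lambda}.

So neither point is in $\Lambda$, and equality holds throughout \eqref{eq:chain}. Equality at the last step gives $pT_j=D_j$ for $j=1,2$. By Lemma~\ref{lem:system}, $T_1=T_2=1/t$, where $s+\qi t$ is the common value of $H$. Equality in the Cauchy--Schwarz inequality now forces $|q_1-u|=|q_2-u|$ for $\mu$-almost every $u$, hence for two distinct values of $u$. Thus $q_1$ and $q_2$ have the same $r$ and the same $\alpha$. They have the same $\beta$ by \eqref{eq:system}, and then the same $\delta=\sqrt{r-\alpha^2-\beta^2}$. This contradicts $q_1\neq q_2$.

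Therefore $H$ is a homeomorphism. It carries the graph of the continuous function $\delta_0$ onto $\bC$, so $h$ is a homeomorphism too.

\smallskip\noindent
$2^o$ By Proposition~\ref{prop:monotone} and the implicit function theorem, $\delta_0$ and $h$ are real analytic on $\cD$. For $s+\qi t\in\cM$ the point $q=H^{-1}(s+\qi t)$ has $\delta>0$ and $pT=D$. So $t>0$, $r>\alpha^2$, and \eqref{eq:system} holds. The two integrals in \eqref{eq:system} are real analytic functions of $(r,\alpha)$ on $\{r>\alpha^2\}$, with Jacobian determinant
\[
2\Bigl(\int u\,d\nu\Bigr)^2-2\int d\nu\int u^2\,d\nu,\qquad d\nu(u)=\frac{d\mu(u)}{(r-2\alpha u+u^2)^2}.
\]
This is nonzero, since $\nu$ is not concentrated at one point. The pair $(r,\alpha)$ depends continuously on $(s,t)$, so it is real analytic by the inverse function theorem. The last equation of \eqref{eq:system} gives the same for $\beta$. \qed

\section{The gradient of the potential, and the density}\label{sec:density}

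For $z\in\bC\setminus\Lambda$, let $\gamma(z)=S+\qi\beta T$ be the $\bC$-component of $g$ at the point $H^{-1}(z)=(\lambda,\delta_0(\lambda))$, where $\lambda=h^{-1}(z)$.

\begin{proposition}\label{prop:gradient}
The function $\gamma$ is continuous on $\bC\setminus\Lambda$, and $\nabla L_0=\gamma$ almost everywhere.
\end{proposition}

\begin{proof}
On $\cK\setminus\Lambda$ we have
\begin{equation}\label{eq:gPhi}
g=\qi+p\,\iota(\Phi),
\end{equation}
and $\Phi$ is continuous and nonzero there. Hence $g\circ H^{-1}$ is continuous on $(\bC\times[0,\infty))\setminus\Lambda$. It equals $\nabla L$ for $\ee>0$, by Proposition~\ref{prop:subord}. So the gradient of $L(\cdot,\ee)$ tends to $\gamma$ locally uniformly on $\bC\setminus\Lambda$ as $\ee\downarrow0$. It also tends to $\nabla L_0$ in the sense of distributions, and $\Lambda$ is finite.
\end{proof}

\begin{proposition}\label{prop:density}
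On $\cM$, the measure $\mu_a$ has the density \eqref{eq:density}.
\end{proposition}

\begin{proof}
The set $\cM$ is disjoint from $\Lambda=h(\Lambda)$. By Lemma~\ref{lem:system}, on $\cM$ we have
\[
\gamma(s+\qi t)=\frac{\alpha-s}{t}+\qi\,\frac{\beta}{t},
\]
which is smooth by Proposition~\ref{prop:homeo}. Thus $\mu_a$ has density
\[
\frac1{2\pi}\left[\frac{\partial}{\partial s}\,\frac{\alpha-s}{t}+\frac{\partial}{\partial t}\,\frac{\beta}{t}\right]=f(s,t).\qedhere
\]
\end{proof}

\section{The support and the atoms of $\mu_a$}\label{sec:atoms}

\begin{proposition}\label{prop:outside}
The measure $\mu_a$ vanishes on $\bC\setminus(\cl(\cM)\cup\Lambda)$. For $\xi\in\Lambda\setminus\cl(\cD)$ one has $\mu(\{\xi\})>p$ and $\mu_a(\{\xi\})=\mu(\{\xi\})-p$.
\end{proposition}

\begin{proof}
On the open set $\bC\setminus\cl(\cD)$, the map $h$ is continuous, and it is holomorphic off the real axis by \eqref{eq:houtside}. By Morera's theorem it is holomorphic on the whole set. Being injective, it has nonzero derivative there, and $h^{-1}$ is holomorphic on $\bC\setminus\cl(\cM)$.

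For $z\notin\cl(\cM)\cup\Lambda$ we have $H^{-1}(z)=h^{-1}(z)$, and the value of $\Phi$ at this point is $h^{-1}(z)-z\neq0$. So \eqref{eq:gPhi} reads
\begin{equation}\label{eq:mero}
\overline{\gamma(z)}=-\qi+\frac{p}{h^{-1}(z)-z}.
\end{equation}
This function is holomorphic. Since $\mu_a=\frac1\pi\,\partial_{\overline z}\,\overline\gamma$ by Proposition~\ref{prop:gradient}, the first claim follows.

Let $\xi\in\Lambda\setminus\cl(\cD)$ and $m=\mu(\{\xi\})$. Then $\xi=h(\xi)\notin\cl(\cM)$. Dominated convergence gives $\qi\beta\,G_\mu(\xi+\qi\beta)\to m$ as $\beta\downarrow0$, so \eqref{eq:houtside} yields
\[
h'(\xi)=1-p/m .
\]
As $h'(\xi)\neq0$ and $m\geq p$, we get $m>p$. The function $h^{-1}(z)-z$ vanishes at $\xi$, with derivative $p/(m-p)$. Hence \eqref{eq:mero} has a simple pole at $\xi$, with residue $m-p$. Since $\frac1\pi\partial_{\overline z}(z-\xi)^{-1}$ is the unit point mass at $\xi$, we obtain $\mu_a(\{\xi\})=m-p$.
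\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:Lambda}, the atoms of $\mu$ outside $\cD$ form the finite set $\Lambda$, which $h$ fixes pointwise. Parts $1^o$--$3^o$ now follow from Proposition~\ref{prop:outside}, and $4^o$ is Proposition~\ref{prop:density}.
\end{proof}

\section{A complement: the boundary of $\cM$}\label{sec:boundary}

\begin{proof}[Proof of Proposition~\ref{prop:boundary}]
Fix a smooth radial function $0\leq\chi\leq1$ which equals $1$ for $|z|\leq1$ and $0$ for $|z|\geq2$. For $z_0\in\bC$ and $\rho>0$ put $\chi_\rho(z)=\chi((z-z_0)/\rho)$. By Proposition~\ref{prop:gradient},
\begin{equation}\label{eq:flux}
\int\chi_\rho\,d\mu_a=-\frac1{2\pi}\int\langle\nabla\chi_\rho,\gamma\rangle\,ds\,dt ,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the Euclidean inner product.

\smallskip\noindent
\textbf{Step 1: away from $\Lambda$.} We use the classical covering argument for continuous Cauchy transforms. Let $z_0$ range over a compact set $F\subset\bC\setminus\Lambda$. In \eqref{eq:flux} we may replace $\gamma$ by $\gamma-\gamma(z_0)$, and $\int|\nabla\chi_\rho|=O(\rho)$. So the disc of radius $\rho$ about $z_0$ has $\mu_a$-measure $o(\rho)$, uniformly in $z_0\in F$. If $\Gamma$ is a Lipschitz image of a bounded subset of $\bR$, then $\Gamma\cap F$ is covered by $O(1/\rho)$ such discs. Exhausting $\bC\setminus\Lambda$ by compact sets, we see that $\Gamma\setminus\Lambda$ is $\mu_a$-null.

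A non-real point of $\bd(\cD)$ is a zero of $\lambda\mapsto(D-pT)(\lambda,0)$. This function is real analytic on each open half-plane and tends to $1$ at infinity. At each of its zeros, it or one of its derivatives vanishes with nonzero gradient, so its zero set lies in countably many smooth arcs. Adding the real axis, the same is true of $\bd(\cD)$. By Lemma~\ref{lem:Lip}, $h$ is $2$-Lipschitz on $\bC\setminus\cD$. Hence $\bd(\cM)=h(\bd(\cD))$ is covered by countably many sets $\Gamma$ as above, and $\mu_a(\bd(\cM)\setminus\Lambda)=0$.

\smallskip\noindent
\textbf{Step 2: at $\Lambda$.} Let $\xi\in\Lambda$, $m=\mu(\{\xi\})$ and $0<\eta<\sqrt p$. Choose an open interval $I\ni\xi$ with $\mu(I\setminus\{\xi\})\leq\eta^2$. For $q\in\cK\setminus\Lambda$ near $\xi$, the Cauchy--Schwarz inequality on $I\setminus\{\xi\}$ gives
\[
|g(q)-m\,\iota(q-\xi)|\leq\eta\sqrt T+C_\eta ,
\]
where the constant $C_\eta$ accounts for $\bR\setminus I$. By \eqref{eq:key} we have $\sqrt{pT}\leq|g(q)|+1$. Together these bounds give $\limsup_{q\to\xi}|q-\xi|\sqrt T\leq m/(\sqrt p-\eta)$. Inserting this in the display and letting $\eta\downarrow0$, we find that $\langle q-\xi,g(q)\rangle\to m$ as $q\to\xi$.

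Now take $q=H^{-1}(z)$ with $z\to\xi$. Since $z=q-\Phi(q)$, $\langle\Phi,g-\qi\rangle=p$ and $\Phi(q)\to0$,
\[
\langle z-\xi,\gamma(z)\rangle=\langle q-\xi,g(q)\rangle-p-\langle\Phi(q),\qi\rangle\longrightarrow m-p .
\]
Take $z_0=\xi$ in \eqref{eq:flux}, pass to polar coordinates and let $\rho\downarrow0$. This gives $\mu_a(\{\xi\})=m-p$.

Finally, every $\xi$ with $\mu(\{\xi\})>p$ belongs to $\Lambda$, because $D/T\geq\delta^2T\geq\mu(\{\xi\})$ at $(\xi,\delta)$. The description of $\mu_a$ now follows from Theorem~\ref{thm:main}.
\end{proof}

\end{document}
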